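\documentclass[a4paper,reqno,oneside,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\K}{\mathcal K}
\newcommand{\N}{\mathcal N}
\newcommand{\D}{\mathcal D}
\newcommand{\B}{\mathcal B}
\newcommand{\PP}{\mathcal P}
\newcommand{\nn}{\mathbf n}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\Scal}{\mathrm{Scal}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{\bf Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The MIT Bag operator on rough domains]{The sharp H\"older threshold for the large mass limit of the MIT Bag operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

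\begin{abstract}
On a smooth compact domain of a spin manifold, the low spectrum of the MIT Bag operator with large negative mass is governed by the Dirac operator of the boundary. We find, in every dimension $n$, the exact H\"older regularity of the boundary that this result requires. For $n\le3$ it holds on all $C^{1,\alpha}$ domains with $\alpha>0$. For $n\ge4$ it holds on all $C^{1,\alpha}$ domains if and only if $\alpha>1/4$. At the critical exponent there are domains of $\RR^n$, arbitrarily close to a ball, whose lowest eigenvalue has no limit.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The MIT Bag model \cite{Cho} confines a Dirac field to a compact region $\K$ by means of a local boundary condition. When the mass $m$ is large and negative, the states of bounded energy live in a layer of thickness $1/|m|$ along $\Sigma:=\partial\K$, and they behave like massless fermions on $\Sigma$. The same mechanism produces the surface states of topological insulators.

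We work in the setting of Flamencourt \cite{Fla}. Let $\N$ be a complete Riemannian spin manifold of dimension $n\ge2$, let $S$ be the restriction to $\N$ of the spinor bundle of $\N\times\RR$, and let $\nu$ be the unit vector tangent to the second factor. For a compact domain $\K\subset\N$ with non-empty boundary and outer unit normal $\nn$, the MIT Bag operator is
\[
A_m\Psi=\sum_{j=1}^ne_j\cdot\nabla_{e_j}\Psi+im\,\nu\cdot\Psi,\qquad i\,\nu\cdot\nn\cdot\Psi=\Psi\ \text{ on }\Sigma .
\]
We write $A_m(\K)$ when the domain varies, $D^\Sigma$ for the intrinsic Dirac operator of $\Sigma$, and $E_j(T)$ for the $j$-th eigenvalue of $T$, counted with multiplicity. If $\K$ is smooth, then \cite[Theorem 1.1]{Fla} states that
\begin{equation}\label{limit}
\lim_{m\to-\infty}E_j(A_m^2)=E_j\big((D^\Sigma)^2\big)\qquad\text{for all }j\in\NN .
\end{equation}
The convergence was first proved in $\RR^3$ by Arrizabalaga, Le Treust and Raymond \cite{ALTR}. Moroianu, Ourmi\`eres-Bonafos and Pankrashkin \cite{MOP} extended it to $\RR^n$ and recognized the limit operator.

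These proofs use tubular coordinates and the identity
\[
\|A_m\Psi\|^2=\int_\K\Big(|\nabla\Psi|^2+\big(m^2+\tfrac14\Scal\big)|\Psi|^2\Big)+\int_\Sigma\big(m+\tfrac12\operatorname{div}_\Sigma\nn\big)|\Psi|^2 ,
\]
so they need a boundary of bounded curvature. Non-smooth bags have been studied from other points of view. Self-adjointness is treated in \cite{LTOB,BHSS,Pan,BKMP}, and \cite{Pan,BKMP} obtain $A_m$, for fixed $m$, as the limit of operators with a large mass outside $\K$. To our knowledge, \eqref{limit} has not been proved for any class of boundaries of unbounded curvature.

It is thus natural to ask whether the boundary Dirac operator still describes the surface states when the boundary is rough at every scale, including the scale $1/|m|$. We answer this question completely in the H\"older scale. The operators $A_m$ and $D^\Sigma$ are defined for such boundaries in Section~\ref{secop}.

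\begin{theorem}\label{main1}
Let $\K$ be of class $C^{1,\alpha}$, with $\alpha>0$ if $n\in\{2,3\}$ and $\alpha>1/4$ if $n\ge4$. Then \eqref{limit} holds.
\end{theorem}

The exponent $1/4$ cannot be lowered, whatever operator one puts on the right-hand side of \eqref{limit}:

\begin{theorem}\label{main2}
For every $n\ge4$ there are compact domains $\K\subset\RR^n$ of class $C^{1,1/4}$, arbitrarily close to the unit ball in the $C^{1,1/4}$ norm, such that
\[
\liminf_{m\to-\infty}E_1(A_m^2)<\limsup_{m\to-\infty}E_1(A_m^2).
\]
\end{theorem}

Theorem~\ref{main1} follows from a stability estimate which is uniform in the mass. Let $\K_s$ be the regularization of $\K$ at scale $s$, see Section~\ref{secreg}.

\begin{theorem}\label{main3}
Let $n\ge3$ and let $\K$ be of class $C^{1,\alpha}$ with $0<\alpha<1/2$. Put $\sigma:=2\alpha$ if $n=3$ and $\sigma:=4\alpha-1$ if $n\ge4$, and assume $\sigma>0$. For every $j\in\NN$ there are $C,s_1>0$ and $m_0<0$ such that
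\[
\big|E_j(A_m(\K_s)^2)-E_j(A_m(\K)^2)\big|\le Cs^\sigma\qquad\text{for all }0<s\le s_1,\ m\le m_0 .
\]
\end{theorem}

\begin{rem}
For small $\alpha>0$, the unit round $2$-sphere has $C^{1,\alpha}$ isometric embeddings into arbitrarily small balls of $\RR^3$ \cite{CDS}. By Theorem~\ref{main1}, the crumpled bags they enclose have the same limit spectrum as the unit ball. Boundaries with corners are not covered by our results.
\end{rem}

\subsection*{Organization of the paper}
We differentiate the eigenvalues along the family $\K_s$. The derivative is the integral over the boundary of the normal velocity, which is $O(s^\alpha)$, against the pressure of the eigenspinor. The main task is to bound this pressure independently of $m$.

Sections~\ref{secnot} and~\ref{secop} fix the notation and define the operators. Section~\ref{secdtn} studies the scalar Dirichlet-to-Neumann operator $\Lambda$ of $\Delta+k^2$. In Section~\ref{secpres} we show that the trace of an eigenspinor solves a Dirac equation on the boundary, perturbed by a commutator with $\Lambda$. The leading part of this commutator disappears when the trace is divided by $(\Lambda1)^{1/2}$, and this makes the pressure cubic in the oscillation of the normal. If $n=3$, a further cancellation comes from complex analysis. Theorems~\ref{main1} and~\ref{main3} are proved in Section~\ref{secproof}. In Section~\ref{seccounter} we prove Theorem~\ref{main2}, by showing that suitable wrinkles of critical size add a $3$-form to the Dirac operator of the boundary.

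Several ingredients are borrowed. The quadratic effect of normal wrinkles on the metric goes back to Nash \cite{Nash}, and the resulting doubling of the H\"older exponent is close to the commutator estimate of \cite{CDS}. The second order shift of Dirac eigenvalues under a periodic change of metric was computed on the $3$-torus in \cite{DLV}. Our argument for $n=3$ is a non-local version of the similarity principle \cite{Vek}.

\section{Notations and preliminaries}\label{secnot}

\subsection{Spinors}
For $X\in T\N$ we set $c(X):=X\cdot{}$, $\beta:=i\nu\cdot{}$ and $\gamma(X):=\beta c(X)$. The endomorphisms $\beta$ and $\gamma(X)$ are Hermitian and anti-commute, with $\beta^2=1$ and $\gamma(X)^2=|X|^2$. Since $c(X)$ is skew-Hermitian,
\begin{equation}\label{skew}
\Re\langle\xi,c(X)\xi\rangle=0\qquad\text{for every spinor $\xi$ and every real vector }X .
\end{equation}
Put $\D:=\sum c(e_j)\nabla_{e_j}$. Then $A_m$ acts as $\D+m\beta$, and $(\D+m\beta)^2=\nabla^*\nabla+\frac14\Scal+m^2$. Green's formula reads
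\begin{equation}\label{green}
\langle\Phi,\D\Psi\rangle_{L^2(\K)}-\langle\D\Phi,\Psi\rangle_{L^2(\K)}=\int_\Sigma\langle\Phi,c(\nn)\Psi\rangle .
\end{equation}

With $\PP_\pm:=\frac12(1\pm\gamma(\nn))$, the boundary condition is $\PP_-\Psi=0$. For $X$ tangent to $\Sigma$, the maps $\beta$ and $\gamma(X)$ exchange the bundles $S_\pm:=\operatorname{ran}\PP_\pm$, and $c(X)$ preserves them. If $\Sigma$ is smooth, $S_+$ with the connection $\nabla^\Sigma:=\PP_+\nabla$ is the spinor bundle of $\Sigma$, up to the sign of the Clifford product. This sign does not affect squares, and we take $D^\Sigma=\sum_{a<n}c(e_a)\nabla^\Sigma_{e_a}$.

We denote by $\Gamma_{xy}$ the parallel transport from $y$ to a nearby point $x$ along the minimizing geodesic of $\N$. Throughout, $d:=n-1$ and $\Delta:=\nabla^*\nabla$.

\subsection{Resolvents}
For self-adjoint operators $T,T'$ on the same Hilbert space, put $\varrho(T,T'):=\|(T-i)^{-1}-(T'-i)^{-1}\|$. If $V$ is bounded and self-adjoint, the resolvent identity gives
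\begin{equation}\label{resdist}
\varrho(T,T+V)\le\|V\|,\qquad\varrho(T+V,T'+V)\le(1+\|V\|)^2\varrho(T,T').
\end{equation}
If $(T-i)^{-1}$ is compact, its singular values are $(1+E_j(T^2))^{-1/2}$. Norm convergence of resolvents therefore implies convergence of each $E_j(T^2)$.

\subsection{Regularization of the boundary}\label{secreg}
After decreasing $\alpha$, we always assume $0<\alpha<1/2$. Write $\K=\{\rho\le0\}$, where $\rho\in C^{1,\alpha}(\overline U)$, $U$ is a relatively compact neighbourhood of $\K$, and $\dd\rho\ne0$ on $\Sigma$. We say that smooth domains $\{\rho_l\le0\}$ \emph{converge} to $\K$ if $(\rho_l)$ is bounded in $C^{1,\alpha}$ and tends to $\rho$ in $C^1$.

Let $\rho_s$ be obtained from $\rho$ by convolution in finitely many charts with an even mollifier of width $s$, and a partition of unity. Then
\[
\|\rho_s\|_{C^{1,\alpha}}\lesssim1,\qquad\|\rho_s\|_{C^l}\lesssim s^{1+\alpha-l}\ \ (l=2,3),\qquad\|\partial_s\rho_s\|_{C^l}\lesssim s^{\alpha-l}\ \ (l=0,1).
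\]
The constants hidden in $\lesssim$ and $O(\cdot)$ never depend on $s$ or on the mass. For $0<s\le s_0$, with $s_0\le1$ small, the domains $\K_s:=\{\rho_s\le0\}$ are smooth, and they converge to $\K$ as $s\to0$. In a fixed finite family of charts, the boundaries $\Sigma_s$ are graphs over balls of functions bounded in $C^{1,\alpha}$. The shape operator $W=\nabla\nn$ and the normal velocity $v=-\partial_s\rho_s/|\nabla\rho_s|$ of $\Sigma_s$ satisfy
\begin{equation}\label{geom}
|W|\lesssim s^{\alpha-1},\qquad|\nabla W|\lesssim s^{\alpha-2},\qquad|v|\lesssim s^\alpha,\qquad|\nabla v|\lesssim s^{\alpha-1}.
\end{equation}

In an expression involving two points, $r$ denotes their distance. For nearby $x,y\in\Sigma_s$ one has
\begin{equation}\label{omega}
|\Gamma_{xy}\nn(y)-\nn(x)|\lesssim\omega(r):=\min(r^\alpha,rs^{\alpha-1}).
\end{equation}
Note that $r\le\omega(r)$ for $r\le1$. We fix a smooth cut-off $\chi=\chi(r)$, equal to $1$ near $0$ and independent of $s$. Its support is so small that the points concerned lie well inside one chart, $\Gamma_{xy}$ is defined, and the left-hand side of \eqref{omega} is at most $1/2$.

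\section{Definition of the operators}\label{secop}

\subsection{The MIT Bag operator}
Let $\K$ be of class $C^{1,\alpha}$. We define $\widetilde A_m$ as $\D+m\beta$ acting on the spinors $\Psi$ which are continuous on $\K$, satisfy $\D\Psi\in L^2$ in the interior, and satisfy $\PP_-\Psi=0$ on $\Sigma$. Applying \eqref{green} on $\{\rho\le-t\}$ and letting $t\to0$, we see that $\widetilde A_m$ is symmetric. Let $A_m$ be its closure. If $\K$ is smooth, $\widetilde A_m$ extends the essentially self-adjoint operator of \cite{Fla}, so the two definitions agree.

\begin{prop}\label{contdom}
The operator $A_m$ is self-adjoint with compact resolvent. If smooth domains $\K_l$ converge to $\K$, then $E_j(A_m(\K_l)^2)\to E_j(A_m(\K)^2)$ for all fixed $j$ and $m$.
\end{prop}

\begin{proof}
Fix $0<\alpha'<\alpha$ and $p>n/(1-\alpha')$. We first show, by a scaling argument as in \cite{Sim}, that smooth spinors on $\K_l$ satisfying the boundary condition obey
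\begin{equation}\label{schauder}
[\Psi]_{C^{\alpha'}}\le C\big(\|\D\Psi\|_{L^p}+\|\Psi\|_{L^\infty}\big)
\end{equation}
with $C$ independent of $l$. Otherwise there are such spinors $\Psi_i$, on domains $\K_{l_i}$, with $[\Psi_i]_{C^{\alpha'}}=1$ and $\|\D\Psi_i\|_{L^p}+\|\Psi_i\|_{L^\infty}\to0$. Choose points $x_i,y_i$ whose H\"older quotient exceeds $1/2$. Their distance $r_i$ tends to $0$. After extracting a subsequence, $\dist(x_i,\partial\K_{l_i})/r_i$ either tends to infinity or is bounded. Let $o_i$ be $x_i$ in the first case and a nearest boundary point in the second.

In normal coordinates and radial gauge at $o_i$, a subsequence of
\[
\Phi_i(z):=r_i^{-\alpha'}\big(\Psi_i(r_iz)-\Psi_i(0)\big)
\]
converges locally uniformly to a non-constant $\Phi$, defined on $\RR^n$ or on a half-space. It satisfies $|\Phi(z)|\le|z|^{\alpha'}$ and $\sum\gamma(e_j)\partial_j\Phi=0$, so it is harmonic. On $\RR^n$ this contradicts Liouville's theorem. In the second case, $\PP_-\Phi_i=O(r_i^{\alpha-\alpha'})$ on bounded parts of the boundary. Hence $\PP_-\Phi$ vanishes on the boundary of the half-space, and then everywhere, by odd reflection and Liouville's theorem. The $\PP_+$ component of the equation now gives $\partial_\nn\Phi=0$, so $\Phi$ extends harmonically to $\RR^n$, which is again a contradiction. This proves \eqref{schauder}.

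Let $R_l^\pm$ be $(A_m(\K_l)\mp i)^{-1}$, extended by zero to an operator in $L^2(U)$. It maps smooth spinors to spinors smooth on $\K_l$. By \eqref{schauder} and the uniform inequality $\|\Psi\|_{L^\infty}\le t[\Psi]_{C^{\alpha'}}+C_t\|\Psi\|_{L^2}$, valid for all $t>0$, we obtain $\|R^\pm_lf\|_{C^{\alpha'}(\K_l)}\le C\|f\|_{L^p}$.

Let $f_l\rightharpoonup f$ in $L^p(U)$. By the Arzel\`a--Ascoli theorem, every subsequence of $R_l^\pm f_l$ has a further subsequence converging in $L^p(U)$ to some $\Psi\in\operatorname{dom}\widetilde A_m$ with $(\widetilde A_m\mp i)\Psi=f|_\K$. Thus $\widetilde A_m\mp i$ have dense range, and $A_m$ is self-adjoint. Its resolvents $R^\pm$, extended by zero, satisfy $R_l^\pm f_l\to R^\pm f$ in $L^p(U)$. They are bounded from $L^p$ to $C^{\alpha'}(\K)$, hence compact in $L^p(U)$. Since the weakly convergent sequence was arbitrary, $R_l^\pm\to R^\pm$ in the operator norm of $L^p(U)$. By duality the same holds in $L^{p'}(U)$, and by the Riesz--Thorin theorem in $L^2(U)$. The remaining assertions follow.
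\end{proof}

\subsection{The limit operator for $\alpha>1/4$}
Let $M$ be a closed spin manifold. We call a smooth family $(g_s)_{0<s\le s_0}$ of uniformly equivalent metrics on $M$ \emph{admissible} if
\[
\|g_s\|_{C^1}+\|\partial_sg_s\|_{C^0}\lesssim s^{2\alpha-1}.
\]
It then has a limit $g_0$ with $\|g_s-g_0\|_{C^0}\lesssim s^{2\alpha}$, and $g_0$ is of class $C^{2\alpha}$. We identify the spaces of $L^2$ spinors along the family by the isometries of Bourguignon and Gauduchon \cite{BG}, multiplied by the square root of the ratio of the volume forms. Let $D_s$ be the Dirac operator of $g_s$.

\begin{prop}\label{intrinsic}
For an admissible family one has
\begin{equation}\label{garding}
\|\nabla f\|\lesssim\|D_sf\|+s^{2\alpha-1}\|f\|,\qquad f\in H^1 .
\end{equation}
If $\alpha>1/4$, then $D_s$ converges in the norm resolvent sense to a self-adjoint operator $D_0$ with compact resolvent. Up to unitary equivalence, $D_0$ depends only on the spin isometry class of $(M,g_0)$.
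\end{prop}

\begin{proof}
In a chart, $\Scal\sqrt{\det g}$ is the divergence of a field of size $O(|\partial g|)$ plus a term $O(|\partial g|^2)$. An integration by parts gives
\[
\Big|\int\Scal\,|f|^2\Big|\lesssim s^{2\alpha-1}\|f\|\,\|\nabla f\|+s^{4\alpha-2}\|f\|^2,
\]
and \eqref{garding} follows from the Schr\"odinger--Lichnerowicz formula. With our identification, the variation formula of \cite{BG} reads
\begin{equation}\label{BG}
\langle f',\dot Df\rangle=-\frac14\sum_{a,b}\int\dot g_{ab}\big(\langle f',c(e_a)\nabla_{e_b}f\rangle+\langle c(e_a)\nabla_{e_b}f',f\rangle\big).
\end{equation}
For real $\mu$ with $|\mu|\ge1$, put $R_s(\mu):=(D_s-i\mu)^{-1}$. By \eqref{garding} we have $\|\nabla R_s(\mu)\|\lesssim s^{2\alpha-1}$, so \eqref{BG} gives $\|\partial_sR_s(\mu)\|\lesssim|\mu|^{-1}s^{4\alpha-2}$. If $\alpha>1/4$, the limit $R_0(\mu)$ exists, is compact, and satisfies
\[
|\mu|\,\|R_s(\mu)-R_0(\mu)\|\lesssim s^{4\alpha-1}.
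\]
These limits obey the resolvent identity and $R_0(\mu)^*=R_0(-\mu)$. If $f$ lies in their common kernel, then for a fixed small $s$ we have $\|\mu R_s(\mu)f\|\le\frac12\|f\|$ for all $\mu\ge1$. Letting $\mu\to\infty$ gives $f=0$. Hence $R_0$ is the resolvent of a self-adjoint operator.

Let $(g_s')$ be another admissible family with limit $g_0$. The families $(1-t)g_s+tg'_s$ are admissible uniformly in $t\in[0,1]$, and their $t$-derivative is $O(s^{2\alpha})$. By \eqref{garding} and \eqref{BG}, the resolvents for $g_s$ and $g_s'$ are unitarily equivalent up to $O(s^{4\alpha-1})$. The two limits therefore have the same eigenvalues and multiplicities. Finally, an isometry $F$ between $C^{2\alpha}$ metrics is of class $C^{1,2\alpha}$ \cite{Tay}. Its mollifications satisfy $\|F_s\|_{C^2}+\|\partial_sF_s\|_{C^1}\lesssim s^{2\alpha-1}$ and $|\partial_sF_s|\lesssim s^{2\alpha}$, so they pull back admissible families to admissible families. This reduces the last assertion to the case just treated.
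\end{proof}

In graph coordinates the metric of $\Sigma$ is only $C^\alpha$, but the normal flow gives a better parametrization. Put $M:=\Sigma_{s_0}$, define $\Phi_s:M\to\Sigma_s$ by $\Phi_{s_0}=\mathrm{id}$ and $\partial_s\Phi_s=v\nn$, and let $g_s$ be the pull-back of the induced metric. Then $\partial_sg_s=2v\,g_s(W\cdot,\cdot)$. By \eqref{geom}, this tensor is $O(s^{2\alpha-1})$, so the metrics are uniformly equivalent. Its covariant derivative, and hence the $s$-derivative of the Christoffel symbols, is $O(s^{2\alpha-2})$. Integrating in $s$, we find that $(g_s)$ is admissible.

Since $|\nabla(v\nn)|\lesssim s^{\alpha-1}$ is integrable, $\Phi_s$ converges in $C^1$ to a local isometry $(M,g_0)\to\Sigma$. This map has degree one on each component, so it is an isometry. For $n\ge4$ and $\alpha>1/4$ we define $D^\Sigma:=D_0$. If $\Sigma$ is smooth, this is the usual operator.

\subsection{The limit operator for $n\le3$}
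If $n=2$, the arc length parametrization makes $\Sigma$ a smooth Riemannian manifold, and $D^\Sigma$ has its usual meaning.

Let $n=3$. By the Korn--Lichtenstein theorem (see \cite{Che}), a $C^\alpha$ metric on a surface has isothermal charts of class $C^{1,\alpha}$. Their sizes, $C^{1,\alpha}$ norms and bi-Lipschitz constants are controlled by the $C^\alpha$ norm and the ellipticity of the metric. Thus $\Sigma$ is a Riemann surface, and its metric is $e^{2\vartheta}\hat g$ with $\hat g$ smooth and $\vartheta$ continuous. In accordance with conformal covariance, we define
\[
D^\Sigma:=e^{-\vartheta/2}D_{\hat g}\,e^{-\vartheta/2}\quad\text{in }L^2(\Sigma,\hat g),\qquad\operatorname{dom}D^\Sigma:=e^{\vartheta/2}H^1 .
\]

\begin{lemma}\label{convD}
If $n=3$, or if $n\ge4$ and $\alpha>1/4$, then $E_j((D^{\Sigma_s})^2)\to E_j((D^\Sigma)^2)$ as $s\to0$.
\end{lemma}

\begin{proof}
For $n\ge4$ this is Proposition~\ref{intrinsic}. Let $n=3$. Every sequence $s\to0$ has a subsequence along which finite isothermal atlases of $\Sigma_s$ converge in $C^1$ to one of $\Sigma$. The transition maps are holomorphic, so they converge locally with all their derivatives. The local maps $\Sigma\to\Sigma_s$ given by the identity in corresponding charts thus agree on overlaps up to errors tending to $0$ in $C^\infty$. Using cut-offs, we patch them into diffeomorphisms $F_s$ which converge smoothly to the identity in these charts. They converge in $C^1$ to the inclusion of $\Sigma$, so they preserve the spin structures.

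The pull-back metric is $e^{2\vartheta_s}\hat g_s$, with $\hat g_s\to\hat g$ in $C^\infty$ and $\vartheta_s\to\vartheta$ uniformly. The corresponding resolvents $e^{\vartheta_s/2}(D_{\hat g_s}-ie^{\vartheta_s})^{-1}e^{\vartheta_s/2}$ converge in norm.
\end{proof}

\section{Analysis of the Dirichlet-to-Neumann operator}\label{secdtn}

In this section and the next one, $n\ge3$ and we work on the smooth domain $\K_s$. The parameter $k$ is larger than a constant independent of $s$. We put $\eps:=\omega(1/k)$. Considering separately $s\le1/k$ and $s\ge1/k$, one finds
\begin{equation}\label{eps}
k^{-1}\le\eps\le k^{-\alpha},\qquad k\eps\le s^{\alpha-1},\qquad k\eps^2\le s^{2\alpha-1}.
\end{equation}
Moreover $\omega(tr)\le\max(t,t^\alpha)\omega(r)$, so for every fixed $c_0>0$,
\begin{equation}\label{moment}
\int_{\RR^{n-1}}|h|^{1-n}\,\omega(|h|)^a\,e^{-c_0k|h|}\,\dd h\lesssim\eps^a,\qquad a=1,2 .
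\end{equation}

For $g\in C^\infty(\Sigma_s)$, let $u_g$ solve $(\Delta+k^2)u_g=0$ in $\K_s$ with boundary value $g$, and put $\Lambda g:=\partial_\nn u_g$. The operator $\Lambda$ is a real symmetric pseudodifferential operator of order one. It acts componentwise on functions with values in a fixed vector space. We set
\[
q:=\Lambda1 .
\]
We use the boundary $C^{1,\alpha}$ estimate \cite[Corollary 8.36]{GT}, which is uniform in $s$. After rescaling, it shows that a solution $u$ of $(\Delta+k^2)u=0$ in $\K_s\cap B(x,\ell)$, with $x\in\Sigma_s$, $\ell\le1/k$ and boundary value $g$, satisfies
\begin{equation}\label{local}
\sup_{B(x,\ell/2)}|\nabla u|+\ell^\alpha[\nabla u]_{C^\alpha(B(x,\ell/2))}\lesssim\ell^{-1}\sup|u|+\sup|\nabla g|+\ell^\alpha[\nabla g]_{C^\alpha}.
\end{equation}
Let $\delta(z):=\dist(z,\Sigma_s)$. The constant $c_0>0$ may decrease from line to line.

\begin{lemma}\label{kernel}
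The Poisson kernel $Q$ of $\Delta+k^2$ satisfies
\[
0\le Q(z,y)\lesssim\delta(z)\,r^{-n}e^{-c_0kr}\le r^{1-n}e^{-c_0kr}.
\]
There is a kernel $J$ with $|J(x,y)|\lesssim r^{-n}e^{-c_0kr}$ such that
\begin{equation}\label{J}
\Lambda g(x)=-\int_{\Sigma_s}J(x,y)g(y)\,\dd y\qquad\text{whenever }g(x)=0,\ \nabla g(x)=0 .
\end{equation}
Finally, $|\nabla u_1|\lesssim k$ and $k/2\le q\le2k$.
\end{lemma}

\begin{proof}
Embed $U$ isometrically in a closed $n$-manifold. By the maximum principle and the Gaussian bound for the heat kernel of that manifold, the Dirichlet Green function of $\K_s$ is $O(r^{2-n}e^{-c_0kr})$. We apply \eqref{local} in one variable, with $g=0$ and $\ell=\min(r/10,1/k)$, and absorb the factor $1+kr$ in the exponential. This gives $Q\lesssim r^{1-n}e^{-c_0kr}$, which implies the stated bound if $\delta(z)\ge\ell/10$. If $\delta(z)<\ell/10$, we apply \eqref{local} once more, in the variable $z$.

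Put $J(x,y):=-\partial_{\nn(x)}Q(x,y)$ for $x\ne y$. Then \eqref{J} follows from the Poisson formula by dominated convergence.

Since $0\le u_1\le1$, the bound on $\nabla u_1$ follows from \eqref{local} and its interior version. Take any sequences $k\to\infty$, $s\in(0,s_0]$ and $x\in\Sigma_s$, and dilate by $k$ around $x$. By \eqref{local}, a subsequence of the dilated functions $u_1$ converges in $C^1$, up to the boundary, to a bounded solution of $(\Delta+1)u=0$ in $\{z_n<0\}$ with boundary value $1$. The only such solution is $e^{z_n}$. Hence $q/k\to1$ uniformly.
\end{proof}

The scalar operator $\Lambda$ also computes normal derivatives of sections. If $\Psi$ is a section of $S$ or of $T\N$, we write $\Psi^x(z):=\chi(r)\Gamma_{xz}\Psi(z)$. This is a function with values in the fibre at $x$.

\begin{lemma}\label{vector}
Let $\Psi$ be smooth on $\K_s$, with $|(\nabla^*\nabla+k^2)\Psi|\lesssim|\Psi|$. Then $\nabla_\nn\Psi(x)=\Lambda[\Psi^x](x)+R(x)$ on $\Sigma_s$, where
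\[
\|R\|_{L^2(\Sigma_s)}\lesssim k^{-1/2}\|\Psi\|_{L^2(\K_s)},\qquad\|R\|_{L^\infty}\lesssim k^{-1}\|\Psi\|_{L^\infty}.
\]
\end{lemma}

\begin{proof}
In the radial gauge at $x$, the connection form is $O(r)$ and has bounded derivatives. Hence $|(\Delta+k^2)\Psi^x|\lesssim|\Psi|+r|\nabla\Psi|$. Green's formula gives $R(x)=-\int Q(z,x)(\Delta+k^2)\Psi^x(z)\,\dd z$, so
\[
|R(x)|\lesssim\int_{\K_s}r^{1-n}e^{-c_0kr}\big(|\Psi|+\delta|\nabla\Psi|\big)\dd z .
\]
Interior estimates give $\delta|\nabla\Psi|\lesssim(1+k\delta)\|\Psi\|_{L^\infty}$. Since $\delta\le r$, the second bound follows. Testing the equation against $\delta^2\Psi$ gives $\|\delta\nabla\Psi\|_{L^2}\lesssim\|\Psi\|_{L^2}$. The first bound then follows from the Cauchy--Schwarz inequality, because $\int_{\K_s}r^{1/2-n}e^{-c_0kr}\dd z$ and $\int_{\Sigma_s}r^{3/2-n}e^{-c_0kr}\dd x$ are both $O(k^{-1/2})$.
\end{proof}

Let the superscript $T$ denote the projection onto $T_x\Sigma_s$, and define
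\[
\mathbf t(x,y):=\chi(r)\,(\Gamma_{xy}\nn(y))^T,\qquad V(x):=\Lambda[\mathbf t(x,\cdot)](x).
\]
The main cancellation in this paper is that $V$ is a gradient to leading order.

\begin{lemma}\label{gradq}
One has $|\nabla\log q|\lesssim s^{\alpha-1}$ and $V=\nabla\log q+O(\eps s^{\alpha-1})$.
\end{lemma}

\begin{proof}
Split $\mathbf t(x,\cdot)$ with a cut-off at distance $\ell:=\min(s,1/k)$ from $x$. The near part has derivatives of order $l=0,1,2$ of size $O(\ell^{1-l}s^{\alpha-1})$. By the maximum principle and \eqref{local}, it contributes $O(s^{\alpha-1})$ to $V(x)$. By \eqref{J}, the far part contributes at most a constant times $\int_{\ell/2}^\infty r^{-2}\omega(r)e^{-c_0kr}\dd r\lesssim s^{\alpha-1}$. Thus $|V|\lesssim s^{\alpha-1}$.

The vector field $\nabla u_1$ solves $(\nabla^*\nabla+k^2)\nabla u_1=-\mathrm{Ric}(\nabla u_1)$, and it equals $q\nn$ on $\Sigma_s$. By the symmetry of the Hessian, $(\nabla_\nn\nabla u_1)^T=\nabla q$. Lemma~\ref{vector} and \eqref{J} give
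\begin{align*}
\nabla q(x)&=\Lambda[q\,\mathbf t(x,\cdot)](x)+O(1)\\
&=q(x)V(x)-\int J(x,y)\big(q(y)-q(x)\big)\mathbf t(x,y)\,\dd y+O(1).
\end{align*}
By \eqref{moment}, the integral is $O(\eps\|\nabla q\|_{L^\infty})$. Since $\eps\le k^{-\alpha}$, it can be absorbed, and $\|\nabla q\|_{L^\infty}\lesssim ks^{\alpha-1}$. We insert this bound in the same identity and divide by $q(x)$.
\end{proof}

\section{The pressure on the boundary}\label{secpres}

Fix $E_0>0$, on which the constants may now depend. Let $\Psi$ be an eigenspinor of $A_m(\K_s)$ with $\|\Psi\|=1$ and eigenvalue $E\in[-E_0,E_0]$. It is smooth up to the boundary. We denote its trace by $\varphi$, and define its \emph{pressure} by
\[
\Pi:=\Re\langle\varphi,\beta\nabla_\nn\Psi\rangle .
\]

\subsection{Variation of the eigenvalues}
The following Hadamard formula underlies the pressure balance of the original model \cite{Cho}.

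\begin{lemma}\label{hadamard}
The function $\mu_j(s):=E_j(A_m(\K_s)^2)^{1/2}$ is locally Lipschitz on $(0,s_0]$. For almost every $s$ one has $|\mu_j'(s)|\le\sup\big|\int_{\Sigma_s}v\,\Pi\big|$, where the supremum runs over the normalized eigenspinors with eigenvalue $\pm\mu_j(s)$.
\end{lemma}

\begin{proof}
Locally in $s$, we identify the spaces $L^2(\K_s)$ unitarily, using diffeomorphisms and bundle isometries which match the subbundles $S_+$. This gives a smooth family of self-adjoint operators with a fixed domain. By first order perturbation theory, it is enough to prove that $\langle\Psi,\dot A\Psi\rangle=\int v\,\Pi$.

The identification extends $\Psi$ to a smooth family $\Psi_s$ satisfying the boundary condition on $\Sigma_s$, and $\langle\Psi,\dot A\Psi\rangle$ is the derivative of $\int_{\K_s}\langle\Psi_s,(\D+m\beta-E)\Psi_s\rangle$. Since $(\D+m\beta-E)\Psi$ vanishes up to the boundary, \eqref{green} shows that this derivative equals
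\[
\int_{\Sigma_s}\langle\varphi,c(\nn)\dot\Psi\rangle=-\int_{\Sigma_s}\langle\varphi,\beta\PP_-\dot\Psi\rangle .
\]
Differentiating the boundary condition along the normal flow, we get $\PP_-(\dot\Psi+v\nabla_\nn\Psi)=\frac12\gamma(\dot\nn)\varphi$. It remains to take real parts and use \eqref{skew}.
\end{proof}

The rest of this section is devoted to the following estimate.

\begin{prop}\label{pressure}
There is $m_1<0$ such that, for all $m\le m_1$ and $0<s\le s_0$,
\[
\|\Pi\|_{L^1(\Sigma_s)}\lesssim s^{3\alpha-2}\quad\text{if }n\ge4,\qquad\|\Pi\|_{L^1(\Sigma_s)}\lesssim s^{\alpha-1}\quad\text{if }n=3 .
\]
\end{prop}

\subsection{The equation satisfied by the trace}
Let $-m$ be large and put $k:=\sqrt{m^2-E^2}$. From now on, $\|\cdot\|$ is the norm of $L^2(\Sigma_s)$ and $D:=D^{\Sigma_s}$. Formula \eqref{green} with $\Phi=\beta\Psi$ gives
\begin{equation}\label{tracenorm}
\|\varphi\|^2=-2m+2E\langle\Psi,\beta\Psi\rangle_{L^2(\K_s)}\lesssim k .
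\end{equation}
Applying $\PP_+$ to the eigenvalue equation at a boundary point, we get $(D-E)\varphi=\beta\PP_-\nabla_\nn\Psi$. Since $(\nabla^*\nabla+k^2)\Psi=-\frac14\Scal\,\Psi$, Lemma~\ref{vector} applies. With $\B\varphi(x):=\beta\PP_-(x)\Lambda[\varphi^x](x)$, it gives
\begin{equation}\label{bdeq}
(D-E)\varphi=\B\varphi+R,\qquad\|R\|\lesssim k^{-1/2},\qquad\big\|\Pi-\Re\langle\varphi,\B\varphi\rangle\big\|_{L^1}\lesssim1 .
\end{equation}

If $\xi\in\Gamma_{xy}S_+(y)$, then $\gamma(\Gamma_{xy}\nn(y))\xi=\xi$. The $\PP_-(x)$ component of this relation is
\[
\PP_-(x)\xi=\gamma(b(x,y))\PP_+(x)\xi,\qquad b(x,y):=\frac{(\Gamma_{xy}\nn(y))^T}{1+\langle\nn(x),\Gamma_{xy}\nn(y)\rangle}.
\]
Note that $|b|\lesssim\omega(r)$ and $\chi b=\frac12\mathbf t+O(\omega(r)^3)$. We obtain
\begin{equation}\label{Bform}
\B\varphi(x)=\Lambda\big[\,y\mapsto\chi\,c(b(x,y))\,\PP_+(x)\Gamma_{xy}\varphi(y)\big](x).
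\end{equation}

\subsection{Proof of Proposition~\ref{pressure} for $n\ge4$}
Write $\varphi=q^{1/2}f$, so that $\|f\|\lesssim1$, and put $G(x,y):=\PP_+(x)\Gamma_{xy}f(y)-f(x)$. By \eqref{Bform} and \eqref{J},
\begin{equation}\label{split}
q^{-1/2}\B\varphi=c(X)f+Y,
\end{equation}
where the real vector field $X$ and the spinor $Y$ are given by
\begin{align*}
X(x)&:=q(x)^{-1/2}\Lambda\big[\chi\,q^{1/2}b(x,\cdot)\big](x),\\
Y(x)&:=-\int J(x,y)\,\chi\,\Big(\frac{q(y)}{q(x)}\Big)^{1/2}c(b(x,y))\,G(x,y)\,\dd y .
\end{align*}
By Lemma~\ref{gradq}, $\chi\,(q(y)/q(x))^{1/2}b-\frac12\mathbf t=O(\omega(r)\,rs^{\alpha-1})$. Using \eqref{J}, \eqref{moment} and Lemma~\ref{gradq} again, we find
\[
X=\tfrac12V+O(\eps s^{\alpha-1})=\tfrac12\nabla\log q+O(\eps s^{\alpha-1}).
\]
On the other hand, $q^{-1/2}D\varphi=Df+\frac12c(\nabla\log q)f$. The two gradient terms cancel in \eqref{bdeq}, and therefore
\begin{equation}\label{Df}
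\|Df\|\lesssim1+\eps s^{\alpha-1}+\|Y\| .
\end{equation}

We now estimate $Y$. The derivative of $y\mapsto\Gamma_{xy}f(y)$ along $\Sigma_s$ is $\Gamma_{xy}\nabla f(y)+O(r|f(y)|)$. Moreover $\nabla f=\nabla^\Sigma f+\PP_-\nabla f$, with $\PP_-\nabla f=\frac12\gamma(W\cdot)f$. Since $|\PP_+(x)\Gamma_{xy}\PP_-(y)|\lesssim\omega(r)$, we get
\[
|\nabla_yG(x,y)|\lesssim|\nabla^\Sigma f(y)|+\omega(r)s^{\alpha-1}|f(y)| .
\]
As $G(x,x)=0$, it follows that in a graph chart
\[
|G(x,x+h)|\lesssim|h|\int_0^1\big(|\nabla^\Sigma f|+\omega(|h|)s^{\alpha-1}|f|\big)(x+th)\,\dd t .
\]
Minkowski's inequality in the variable $h$ and \eqref{moment} give
\begin{equation}\label{Y}
\|Y\|\lesssim\eps\|\nabla^\Sigma f\|+\eps^2s^{\alpha-1}.
\end{equation}
We combine \eqref{garding}, \eqref{Df} and \eqref{Y}, and absorb the term $\eps\|\nabla^\Sigma f\|$. This yields $\|\nabla^\Sigma f\|\lesssim s^{2\alpha-1}+\eps s^{\alpha-1}$. Hence, by \eqref{eps},
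\[
k\|Y\|\lesssim k\eps\,s^{2\alpha-1}+k\eps^2s^{\alpha-1}\lesssim s^{3\alpha-2}.
\]
Finally, \eqref{split} and \eqref{skew} give $\Re\langle\varphi,\B\varphi\rangle=q\Re\langle f,Y\rangle$, and we conclude by \eqref{bdeq}.\qed

\subsection{Proof of Proposition~\ref{pressure} for $n=3$}
Here we replace the factor $q^{1/2}$ by an exact local solution of the boundary equation.

\emph{Localization.} Cover $\Sigma_s$ by a bounded number of uniformly bi-Lipschitz isothermal discs, so small that $\chi=1$ for any two points of the same disc. Choose subordinate real cut-offs $\theta$ with $\sum\theta^2=1$ and $|\nabla\theta|\lesssim1$. By \eqref{Bform}, \eqref{J}, \eqref{moment} and the Schur test, $[\B,\theta]$ has norm $O(\eps)$ in $L^2$. We shall prove for each $\theta$ that
\begin{equation}\label{goal}
\big\|\Re\langle\theta\varphi,\B(\theta\varphi)\rangle\big\|_{L^1}\lesssim k\eps .
\end{equation}
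By \eqref{tracenorm}, \eqref{bdeq} and \eqref{eps}, this implies $\|\Pi\|_{L^1}\lesssim k\eps+1\lesssim s^{\alpha-1}$. Let $\theta_1$ be a cut-off supported in the same disc, with $0\le\theta_1\le1$ and $\theta_1=1$ on the support of $\theta$. By \eqref{bdeq},
\begin{equation}\label{loc}
\|(D-\theta_1\B\theta_1)(\theta\varphi)\|\lesssim k^{1/2}.
\end{equation}

\emph{Reduction to a scalar equation.} Write the metric as $e^{2\vartheta}(\dd x_1^2+\dd x_2^2)$, and trivialize $S$ by a lift of the frame $(e^{-\vartheta}\partial_1,e^{-\vartheta}\partial_2,\nn)$. The matrices $\beta,\gamma_a,c_a$ of this frame are constant, and $D=e^{-3\vartheta/2}(c_1\partial_1+c_2\partial_2)e^{\vartheta/2}$. The matrix $\mathbf j:=c_1^{-1}c_2$ is skew-Hermitian and satisfies $\mathbf j^2=-1$. We identify the coordinate plane with the field $\mathbb F:=\RR\oplus\RR\mathbf j$ and put $\bar\partial:=\partial_1+\mathbf j\partial_2$.

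The transport $\Gamma_{xy}$ is represented by an element of $\mathrm{Spin}(3)$,
\[
a_0+a_3\gamma_1\gamma_2+(a_1\gamma_1+a_2\gamma_2)\gamma_3,\qquad a_l=a_l(x,y)\in\RR .
\]
Thus $\beta\PP_-\Gamma_{xy}=c_1a(x,y)$ on $S_+$, where $a:=a_1+\mathbf ja_2$ and $|a|\lesssim\omega(r)$. Exchanging $x$ and $y$ inverts this element, so $a(y,x)=-a(x,y)$. Define
\begin{gather*}
\tilde a(x,y):=(\theta_1e^{-\vartheta/2})(x)\,(\theta_1e^{-\vartheta/2})(y)\,a(x,y),\qquad Bw(x):=e^{2\vartheta(x)}\Lambda[\tilde a(x,\cdot)w](x),\\
L(x,y):=-e^{2\vartheta(x)+2\vartheta(y)}J(x,y)\tilde a(x,y).
\end{gather*}
The kernel $L$ has compact support, and $|L|\lesssim r^{-3}\omega(r)e^{-c_0kr}$. Since $\tilde a$ is smooth and vanishes on the diagonal, $B$ is a pseudodifferential operator of order zero. For $w:=e^{\vartheta/2}\theta\varphi$, the estimate \eqref{loc} becomes
\begin{equation}\label{weq}
\|\bar\partial w-Bw\|_{L^2}\lesssim k^{1/2}.
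\end{equation}

For a smooth function $F$ on $\Sigma_s\times\Sigma_s$, the integral $\int_{\Sigma_s}\Lambda[F(x,\cdot)](x)$ is unchanged if the two arguments of $F$ are exchanged. For tensor products this is the symmetry of $\Lambda$, and the general case follows by density. We take $F=\tilde a(x,y)\zeta(x)\zeta(y)\eta(x)$, with $\zeta,\eta$ smooth and $\mathbb F$-valued. Its symmetrization vanishes to second order on the diagonal, so \eqref{J} gives, with Lebesgue measure in the plane,
\begin{equation}\label{conserv}
2\int\eta\,\zeta\,B\zeta\,\dd x=\iint L(x,y)\zeta(x)\zeta(y)\big(\eta(x)-\eta(y)\big)\dd x\,\dd y .
\end{equation}
By approximation, this identity holds for every bounded measurable $\zeta$.

\emph{A solution without zeros.} We look for $\zeta\in L^\infty(\RR^2,\mathbb F)$ with $|\zeta-1|\le1/2$ and
\begin{equation}\label{fixed}
\zeta(z)^2=1+\frac1{2\pi}\iint L(x,y)\zeta(x)\zeta(y)\Big(\frac1{z-x}-\frac1{z-y}\Big)\dd x\,\dd y .
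\end{equation}
The integral of $|z-x|^{-1}|z-x-h|^{-1}$ over $x$ in a bounded set is $O(1+|\log|h||)$. Hence, uniformly in $z$,
\[
\iint|L|\,\Big|\frac1{z-x}-\frac1{z-y}\Big|\lesssim\int_{\RR^2}|h|^{\alpha-2}\big(1+|\log|h||\big)e^{-c_0k|h|}\dd h\lesssim k^{-\alpha}\log k .
\]
For large $k$, the principal square root of the right-hand side of \eqref{fixed} therefore defines a contraction, and a solution $\zeta$ exists. Since $1/(2\pi z)$ is a fundamental solution of $\bar\partial$, the identities \eqref{fixed} and \eqref{conserv} give $\bar\partial(\zeta^2)=2\zeta B\zeta$. Thus $\zeta^2$, and then $\zeta$, belong to $H^1_{\mathrm{loc}}$, and $\bar\partial\zeta=B\zeta$. By elliptic regularity, $\zeta$ is smooth.

\emph{Conclusion.} Write $w=\zeta w'$. By \eqref{J},
\[
Bw=(B\zeta)w'+Z,\qquad Z(x):=\int L(x,y)\zeta(y)\big(w'(y)-w'(x)\big)\dd y .
\]
Minkowski's inequality and \eqref{moment} give $\|Z\|_{L^2}\lesssim\eps\|\nabla w'\|_{L^2}$. The estimate \eqref{weq} now reads $\|\zeta\bar\partial w'-Z\|_{L^2}\lesssim k^{1/2}$. Since $w'$ has compact support, $\|\nabla w'\|_{L^2}=\|\bar\partial w'\|_{L^2}$. After absorption we get $\|\nabla w'\|_{L^2}\lesssim k^{1/2}$, and so $\|Z\|_{L^2}\lesssim\eps k^{1/2}$. Finally,
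\[
e^{2\vartheta}\Re\langle\theta\varphi,\B(\theta\varphi)\rangle=\Re\big\langle w,c_1\zeta^{-1}(B\zeta)\,w\big\rangle+\Re\langle w,c_1Z\rangle .
\]
Every element of $c_1\mathbb F$ is the Clifford product by a real vector, so the first term vanishes by \eqref{skew}. This proves \eqref{goal}.\qed

\section{Asymptotic analysis for the operator $A_m$}\label{secproof}

\subsection{Proof of Theorem~\ref{main3}}
By Lemma~\ref{convD}, the number $\mu_*:=\sup_{s\le s_0}E_j((D^{\Sigma_s})^2)^{1/2}$ is finite. Take $E_0:=\mu_*+2$. By Lemma~\ref{hadamard}, Proposition~\ref{pressure} and the bound $|v|\lesssim s^\alpha$, there is $C$ such that, for all $m\le m_1$,
\[
|\mu_j'(s)|\le Cs^{\sigma-1}\qquad\text{for almost every $s$ with }\mu_j(s)\le E_0 .
\]
Choose $s_1\le s_0$ with $Cs_1^\sigma/\sigma\le1/2$. By \eqref{limit} for the smooth domain $\K_{s_1}$, there is $m_0\le m_1$ such that $\mu_j(s_1)\le\mu_*+1$ for $m\le m_0$. By continuity, $\mu_j$ then stays below $E_0$ on $(0,s_1]$, and
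\[
|\mu_j(s)-\mu_j(s')|\le Cs^\sigma/\sigma\qquad\text{for }0<s'<s\le s_1,\ m\le m_0 .
\]
We let $s'\to0$ with $m$ fixed, and apply Proposition~\ref{contdom}.\qed

\subsection{Proof of Theorem~\ref{main1}}
Let $n\ge3$. Theorem~\ref{main3} and \eqref{limit} for $\K_s$ give
\[
\limsup_{m\to-\infty}\big|E_j(A_m(\K)^2)-E_j((D^{\Sigma_s})^2)\big|\le Cs^\sigma .
\]
We let $s\to0$ and use Lemma~\ref{convD}.

Let $n=2$. Consider $\K\times\RR/\ell\mathbb Z$, with periodic spinors along the circle. Its bundle splits into two copies of $S$. On the Fourier mode of frequency $\xi\in(2\pi/\ell)\mathbb Z$, its MIT Bag operator is $(A_m\oplus-A_m)+i\xi c(e_3)$. The matrix $c(e_3)$ preserves the boundary condition and anti-commutes with the first term, so the square is $(A_m^2\oplus A_m^2)+\xi^2$. The square of the Dirac operator of the flat surface $\Sigma\times\RR/\ell\mathbb Z$ decomposes in the same way. Choose $\ell$ with $(2\pi/\ell)^2>E_j((D^\Sigma)^2)$. The result for $E_j$ on $\K$ then follows from the result for $E_{2j}$ on the product.\qed

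\section{The critical exponent}\label{seccounter}

In this section $\N=\RR^n$ and $d=n-1\ge3$. We fix coordinates $y$ on a small ball $O$ of the unit sphere $\mathbb S^d$, orthonormal at its centre $y_0$, and a real function $a\in C_c^\infty(O)$. In $\mathbb Z^3\subset\mathbb Z^d$ we take
\[
p_1=(1,0,0),\quad p_2=(0,1,0),\quad p_3=(1,0,1),\quad p_4=(-2,-1,-1),
\]
whose sum is zero, and we put
\[
\Theta^\pm(z):=2\cos(p_1\cdot z)+2\cos(p_2\cdot z)+2\cos(p_3\cdot z)\pm2\sin(p_4\cdot z).
\]

\subsection{The effect of one wrinkle}
Let $F:\mathbb S^d\to\RR^n$ be a smooth embedding, with induced metric $g$, unit normal $\nn$ and Dirac operator $D$. Let $(e_b)$ be a $g$-orthonormal frame over $O$, with dual coframe $(e^b)$. For $\Theta=\Theta^\pm$ and large $\lambda$, define
\begin{equation}\label{wrinkle}
F_\lambda:=F+h\,\nn,\qquad h(y):=\lambda^{-5/4}a(y)\Theta(\lambda y).
\end{equation}
The new metric has the form $g(H_\lambda\cdot,\cdot)$, and we equip it with the frame $e_b^\lambda:=H_\lambda^{-1/2}e_b$. We identify spinors having the same components in the two frames, and multiply by the square root of the ratio of the volume forms. The Dirac operator $D_\lambda$ of $F_\lambda$ then acts in the same Hilbert space as $D$, with the same constant matrices $c_b$.

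\begin{lemma}\label{homog}
As $\lambda\to\infty$, one has $\varrho(D_\lambda,D\pm\tau)\to0$. Here $\tau(y)$ is $a(y)^4$ times a Hermitian matrix which is a smooth function of the components of the frame $(e_b(y))$. If $e_b(y)=\partial/\partial y_b$ for all $b$, then $\tau(y)=\frac16a(y)^4c_1c_2c_3$.
\end{lemma}

\begin{proof}
We sum over repeated indices and put $t:=\lambda^{-1/2}$. We call a term \emph{negligible} if it is $O(\lambda^{-5/4})$ and its first derivatives are $O(\lambda^{-1/4})$. Functions of $(y,z)$ are evaluated at $z=\lambda y$. We write $\partial_b:=e_b^i(y)\,\partial/\partial z_i$, $\theta_b:=\partial_b\Theta$ and $T_{bl}:=a^2\theta_b\theta_l$. The $1$-form $\theta:=\theta_be^b$ equals $\lambda^{-1}\dd(\Theta(\lambda y))$, so it is closed.

\emph{Expansion of the operator.} The new metric is $g((1+hW)\cdot,(1+hW)\cdot)+\dd h\otimes\dd h$. Up to negligible terms, we thus have $H_\lambda=1+tT$ and
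\[
e_b^\lambda=e_b-\tfrac t2T_{bl}e_l+\tfrac38t^2(T^2)_{bl}e_l,\qquad e^b_\lambda=e^b+\kappa\,\theta_b\,\theta,
\]
where $\kappa=O(t)$ is a scalar function. Separating the Clifford degrees one and three in the spin connection, we can write
\[
D_\lambda=c_b\big(e^\lambda_b+\tfrac12\operatorname{div}e^\lambda_b\big)-\tfrac14c\big(e^b_\lambda\wedge\dd e^b_\lambda\big),
\]
with the divergence taken for the volume form of $g$. The $3$-form differs from $e^b\wedge\dd e^b$ by $o(1)$. Indeed, $\theta\wedge\theta=0$ and $\dd\theta_b\wedge e^b=-\theta_b\,\dd e^b=O(1)$, so
\[
(e^b+\kappa\theta_b\theta)\wedge\dd(\kappa\theta_b\theta)=\kappa\,e^b\wedge\dd\theta_b\wedge\theta=O(t).
\]
Consequently,
\[
D_\lambda=D-\tfrac t2T_{bl}\,c_b\,e_l+t^{-1}c(X)+Y+O(t^2)\nabla+o(1),
\]
where $X_b:=-\frac14\partial_lT_{bl}$ and $Y:=\frac3{16}c_b\,\partial_l(T^2)_{bl}$. Both $X$ and $Y$ have zero mean in $z$.

\emph{Correctors.} The operator $\mathsf D:=c_b\partial_b$ is invertible on trigonometric polynomials in $z$ of zero mean. Denote the mean in $z$ by $\mathsf M$, and put
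\[
C_1:=-\mathsf D^{-1}c(X),\quad\Xi:=c(X)C_1-\tfrac12T_{bl}c_b\partial_lC_1+Y,\quad C_2:=-\mathsf D^{-1}(\Xi-\mathsf M\Xi).
\]
An integration by parts in $z$ gives $\mathsf M\Xi=-\mathsf M(c(X)C_1)=\mathsf M\big(c(X)\mathsf D^{-1}c(X)\big)$, which is Hermitian. For $U_\lambda:=1+tC_1+t^2C_2$ and $f\in H^1$, we have
\begin{align*}
D_\lambda U_\lambda f&=Df+t^{-1}\big(\mathsf DC_1+c(X)\big)f+(\mathsf DC_2+\Xi)f+o(1)(|f|+|\nabla f|)\\
&=(D+\mathsf M\Xi)f+o(1)(|f|+|\nabla f|).
\end{align*}
Thus $(D_\lambda-i)U_\lambda(D+\mathsf M\Xi-i)^{-1}\to1$ in operator norm. Since $U_\lambda\to1$ uniformly, $\varrho(D_\lambda,D+\mathsf M\Xi)\to0$.

\emph{Computation of the potential.} We regard frequencies as vectors by means of the frame $(e_b(y))$, and denote Fourier coefficients by subscripts. At frequency $\xi$, the operator $\mathsf D^{-1}$ is $ic(\xi)/|\xi|^2$. Grouping $\xi$ with $-\xi$, we find
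\[
\mathsf M\Xi=\sum_{\xi\ne0}\frac i{|\xi|^2}\,c(X_{-\xi}\wedge\xi\wedge X_\xi).
\]
Gradients in $z$ do not contribute to this sum, and $X_b=-\frac14a^2(\partial_l\partial_l\Theta)\partial_b\Theta$ up to a gradient. Therefore
\[
\mathsf M\Xi=\frac{ia^4}{16}\sum_{\substack{\xi_1+\xi_2+\xi_3+\xi_4=0\\ \xi_1+\xi_2\neq0}}\frac{|\xi_1|^2|\xi_3|^2}{|\xi_1+\xi_2|^2}\,\Theta_{\xi_1}\Theta_{\xi_2}\Theta_{\xi_3}\Theta_{\xi_4}\,c(\xi_1\wedge\xi_2\wedge\xi_3).
\]
Every linear relation between the $p_l$ is a multiple of $p_1+p_2+p_3+p_4=0$. Quadruples made of two opposite pairs have zero wedge product. Only the permutations of $(p_1,p_2,p_3,p_4)$ and of $(-p_1,-p_2,-p_3,-p_4)$ remain. For the first family, the product of the coefficients is $\mp i$, and the wedge product is $p_1\wedge p_2\wedge p_3$ times the sign of the permutation. For the second family both factors change sign. With $w_l:=|p_l|^2$, we get $\mathsf M\Xi=\pm\tau$, where
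\begin{multline*}
\tau=\frac{a^4}4\bigg(\frac{(w_1-w_2)(w_3-w_4)}{|p_1+p_2|^2}+\frac{(w_1-w_3)(w_4-w_2)}{|p_1+p_3|^2}\\
+\frac{(w_1-w_4)(w_2-w_3)}{|p_1+p_4|^2}\bigg)c(p_1\wedge p_2\wedge p_3).
\end{multline*}
For the coordinate frame, $(w_l)=(1,1,2,6)$, the bracket equals $0-1+\frac53=\frac23$, and $c(p_1\wedge p_2\wedge p_3)=c_1c_2c_3$.
\end{proof}

\subsection{Proof of Theorem~\ref{main2}}
Let $F_0$ be the standard embedding, with a frame equal to the coordinate frame at $y_0$. Let $D_0$ be its Dirac operator and $\tau_0$ the potential given by Lemma~\ref{homog}. One has $E_1(D_0^2)=d^2/4$, and for each of the eigenvalues $E=\pm d/2$, the eigenspinors (the Killing spinors) take every value at $y_0$, see \cite{Gin}. Since $c_1c_2c_3$ is Hermitian and non-zero, we can choose $E$ and an eigenspinor $f$ with $E\langle f,c_1c_2c_3f\rangle<0$ at $y_0$. Now
\[
\|(D_0+\tau_0)f\|^2=\tfrac{d^2}4\|f\|^2+2E\langle f,\tau_0f\rangle+\|\tau_0f\|^2 .
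\]
We choose $a\not\equiv0$ supported close to $y_0$, and then multiply it by a small constant. This gives
\begin{equation}\label{gap}
E_1\big((D_0+\tau_0)^2\big)<E_1(D_0^2),
\end{equation}
with $\|a\|_{L^\infty}$ as small as we wish.

Let $0<\eta<1$. We construct by induction smooth embeddings $F_j$, bounding domains $\K_j$, and masses $m_j$. We denote by $D_j$ the Dirac operator of $F_j$, and by $\tau_j$ its potential from Lemma~\ref{homog} multiplied by $(-1)^j$. Given $F_j$, we use \eqref{limit} to choose $m_j\le-j$ with
\begin{equation}\label{mj}
\big|E_1(A_{m_j}(\K_j)^2)-E_1(D_j^2)\big|\le\eta .
\end{equation}
We then define $F_{j+1}$ from $F_j$ by \eqref{wrinkle}, with the sign $(-1)^j$ and a frequency $\lambda_j\ge2\lambda_{j-1}$, where $\lambda_{-1}:=1$. We take $\lambda_j$ so large that:
\begin{itemize}
\item[(a)] $\|F_{j+1}-F_j\|_{C^l}\le C\|a\|_{L^\infty}\lambda_j^{l-5/4}$ for $l=0,1,2$, with $C$ depending only on the coordinates;
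\item[(b)] $\varrho(D_{j+1},D_j+\tau_j)\le2^{-j}\eta$;
\item[(c)] $\|\tau_{j+1}+\tau_j\|\le2^{-j}\eta$;
\item[(d)] $|E_1(A_{m_i}(\K_{j+1})^2)-E_1(A_{m_i}(\K_j)^2)|\le2^{-j}\eta$ for all $i\le j$.
\end{itemize}
Condition (a) can be met because derivatives falling on $a$ or on the normal give terms of lower order in $\lambda_j$. Condition (b) is Lemma~\ref{homog}, and (c) holds because the new frame converges uniformly to the old one. As $\lambda_j\to\infty$, the domain $\K_{j+1}$ converges to $\K_j$ in the sense of Section~\ref{secreg} with $\alpha=1/4$, so (d) follows from Proposition~\ref{contdom}.

The frequencies are lacunary, so $\sum_j\min(\lambda_j^{-1/4},\lambda_j^{3/4}r)\le Cr^{1/4}$. By (a), we have $\|F_j-F_0\|_{C^{1,1/4}}\le C\|a\|_{L^\infty}$, and $F_j$ converges in $C^1$. For small $\|a\|_{L^\infty}$, all these hypersurfaces are radial graphs. The domains $\K_j$ thus converge to a domain $\K$ of class $C^{1,1/4}$, which is as close to the unit ball as we wish. By (d), \eqref{mj} and Proposition~\ref{contdom},
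\[
\big|E_1(A_{m_j}(\K)^2)-E_1(D_j^2)\big|\le3\eta\qquad\text{for all }j .
\]

By (c), $\|\tau_j\|\le\|\tau_0\|+2$. Then (b), (c) and \eqref{resdist} give $\varrho(D_{j+2},D_j)\le C2^{-j}\eta$, with $C$ independent of $j$ and $\eta$. Hence
\[
\varrho(D_{2j},D_0)\le C\eta,\qquad\varrho(D_{2j+1},D_0+\tau_0)\le C\eta .
\]
For small $\eta$, the numbers $E_1(A_{m_j}(\K)^2)$ therefore stay close to $E_1(D_0^2)$ for even $j$, and close to $E_1((D_0+\tau_0)^2)$ for odd $j$. Since $m_j\to-\infty$, the theorem follows from \eqref{gap}.\qed

\end{document}
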